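\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]

\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Fn}{\operatorname{Fn}}

\title{On the weak tightness of homogeneous compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Answering a question of Bella and Carlson, we show that the inequality $|X| \le 2^{wt(X)}$
for homogeneous compacta is independent of ZFC, and we find the least value of $2^{wt(X)}$ at which
it can fail. If $2^\kappa < \aleph_{\kappa^+}$ then every power homogeneous compactum of weak
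tightness at most $\kappa$ has cardinality at most $2^\kappa$. But after adding $\aleph_{\omega_1}$
Cohen reals to $L$, the Cantor cube of weight $\omega_1$ has cardinality $\mathfrak{c}^+$ and is
the union of $\aleph_2$ dense {\it hereditarily separable} subspaces.

We also prove in ZFC that $|X| \le 2^{wt(X)\cdot\pi\chi(X)}$ for every power homogeneous compactum,
which answers a second question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of de la Vega \cite{dlV}, every homogeneous compactum $X$ satisfies $|X| \le 2^{t(X)}$.
Juh\'asz and van Mill \cite{JvM} discovered that, in the countable case, it suffices to have
a countable cover of $X$ by dense countably tight subspaces. This led Carlson \cite{C1} to
define the {\em weak tightness} $wt(X)$ of a space $X$. It is the least infinite cardinal $\kappa$
for which $X$ has a cover $\mathcal{Y}$ such that $|\mathcal{Y}| \le 2^\kappa$ and
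\begin{equation}\label{eq:wt}
t(Y) \le \kappa \quad\mbox{and}\quad X = \bigcup \big\{\overline{A} : A \in [Y]^{\le 2^\kappa}\big\}
\quad\mbox{for all } Y \in \mathcal{Y}.
\end{equation}
Bella and Carlson \cite{BC} proved that $|X| \le 2^{wt(X)\cdot\pi\chi(X)}$ for every homogeneous
compactum $X$, and asked whether in fact
\begin{equation}\label{eq:BC}
|X| \le 2^{wt(X)}.
\end{equation}
The case $wt(X) = \omega$ had been raised in \cite{C1}; see also \cite[Question 8.2]{C2}.

We shall show that ZFC does not decide this question. On one hand, \eqref{eq:BC} holds whenever
$\kappa = wt(X)$ satisfies $2^\kappa < \aleph_{\kappa^+}$. So it always holds under GCH, and its countable
case follows from $\mathfrak{c} < \aleph_{\omega_1}$. On the other hand, it is consistent with
$\mathfrak{c} = \aleph_{\omega_1}$ that the compact group $\{0,1\}^{\omega_1}$
has countable weak tightness and cardinality $\mathfrak{c}^+$. The threshold $\aleph_{\kappa^+}$ is
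sharp for every $\kappa$. Moreover, a wider gap would need large cardinals: if $0^\sharp$ does not exist then every
homogeneous compactum satisfies $|X| \le (2^{wt(X)})^+$.

Our first positive result is valid even if $X$ is only {\em power homogeneous}, that is, some power of $X$
is homogeneous. To get this we prove that all such compacta satisfy
$|X| \le 2^{wt(X)\cdot\pi\chi(X)}$, which answers \cite[Question 3.13]{BC}, repeated as
\cite[Question 8.4]{C2}. The closest earlier result is due to Carlson \cite{C3}. He obtained this
bound with $wt(X)$ replaced by the larger {\em almost tightness}, whose definition has $\kappa$ in
place of both occurrences of $2^\kappa$.

The strategy comes from \cite{JvM}. There a cover by countably tight sets is played against
$\omega$-bounded sets that outnumber it. This rules out maps onto an uncountable cube and so
yields points of small $\pi$-character, while the weight is bounded with the help of sets that are saturated for the cover.
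The first step, however, relies on a Baire type argument for countable covers, and we have to
handle covers of size $2^\kappa$. We shall do so by counting the branches of a tree. The trees we need
exist below $\aleph_{\kappa^+}$, and the last section shows that the theorem itself may fail
at this cardinal.

All compacta are non-empty and Hausdorff, the letters $\kappa,\lambda,\mu,\nu$ stand for infinite cardinals,
and $\mathbb{C}_\mu$ is the Cantor cube $\{0,1\}^\mu$. For cardinal functions we follow \cite{Ju}, and
for set theory \cite{Je}.

\section{Small covers allow few weak P-points}

A point $z$ of a space $Z$ is a {\em weak $P_{\kappa^+}$-point} if it is not in the closure of any
subset of $Z \setm \{z\}$ of size at most $\kappa$. In this section we bound the number of such points
in the continuous images of a compactum that is covered by few subspaces of tightness at most $\kappa$.
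From this we shall obtain points of small $\pi$-character.

\begin{lemma}\label{lm:count}
Let $f : X \to Z$ be a continuous surjection between compacta, where $w(Z) \le \lambda$.
If $X$ has a cover $\mathcal{Y}$ by at most $\lambda$ subspaces of tightness at most $\kappa$,
then $Z$ has at most $\lambda$ weak $P_{\kappa^+}$-points.
\end{lemma}

\begin{proof}
For a finite non-empty $\mathcal{S} \subs \mathcal{Y}$ put
$F_\mathcal{S} = \bigcap \{\overline{Y} : Y \in \mathcal{S}\}$.
There are at most $\lambda$ sets of the form $f[F_\mathcal{S}]$, and each has at most $\lambda$ isolated
points. So it suffices to show that any weak $P_{\kappa^+}$-point $z$ is an isolated point of one of them.

Let $K = f^{-1}(z)$. The closure of any subset of $X \setm K$ of size at most $\kappa$ misses $K$.
Hence for each $Y \in \mathcal{Y}$ the inequality $t(Y) \le \kappa$ gives
\begin{equation}\label{eq:trap}
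Y \cap K \cap \overline{Y \setm K} = \empt.
\end{equation}
By compactness and Zorn's lemma there is a maximal $\mathcal{J} \subs \mathcal{Y}$ for which the set
$K' = K \cap \bigcap \{\overline{Y} : Y \in \mathcal{J}\}$ is non-empty. Any $x \in K'$ lies in some
$Y \in \mathcal{Y}$. Then $Y \in \mathcal{J}$ by maximality, and $x \notin \overline{Y \setm K}$
by \eqref{eq:trap}. It follows that
$$K \cap \bigcap \big\{\overline{Y \setm K} : Y \in \mathcal{J}\big\} = \empt.$$
So there is a finite non-empty $\mathcal{S} \subs \mathcal{J}$ such that the compact set
$E = \bigcap \{\overline{Y \setm K} : Y \in \mathcal{S}\}$ misses $K$.
Since $\overline{Y} \subs K \cup \overline{Y \setm K}$ for every $Y$, we have $F_\mathcal{S} \setm K = E$.
Also, $F_\mathcal{S} \cap K \supset K' \ne \empt$. Thus $f[F_\mathcal{S}] = f[E] \cup \{z\}$,
where $f[E]$ is closed and does not contain $z$.
\end{proof}

Let ${}^{<\mu}2$ be the tree of all $0$--$1$ sequences of length less than $\mu$. For
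$T \subs {}^{<\mu}2$ we denote by $B(T)$ the set of those $b : \mu \to 2$ for which
$b \rest \alpha \in T$ holds for unboundedly many $\alpha < \mu$.

\begin{lemma}\label{lm:tree}
If $\mu > \kappa$ is regular and $T \subs {}^{<\mu}2$ has size at most $\mu$, then
$\mathbb{C}_\mu$ has a closed subspace $Z$ with at least $|B(T)|$ weak $P_{\kappa^+}$-points.
\end{lemma}

\begin{proof}
We may assume that $T$ is closed under taking initial segments. Let $Z$ consist of all downward closed
chains of $T$. Identifying sets with their characteristic functions, we see that $Z$ is closed in
$\{0,1\}^T$, and this cube embeds in $\mathbb{C}_\mu$.

Each $b \in B(T)$ determines the maximal chain $z_b = \{b \rest \alpha : \alpha < \mu\} \in Z$. Any other
$z \in Z$ omits $b \rest \alpha$ for all large enough $\alpha < \mu$. So if
$C \subs Z \setm \{z_b\}$ and $|C| \le \kappa$, then a single node $b \rest \alpha$ is omitted by all members
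of $C$. The neighbourhood $\{z \in Z : b \rest \alpha \in z\}$ of $z_b$ then misses $C$.
\end{proof}

To find small trees with many branches we use the following statement, for $\mu \le \lambda$.

\smallskip

$C(\lambda,\mu)$: There is $\mathcal{T} \subs [\lambda]^{\mu}$ with $|\mathcal{T}| \le \lambda$ such that
every $a \in [\lambda]^\mu$ meets some member of $\mathcal{T}$ in a set of size $\mu$.

\begin{lemma}\label{lm:cov}
Let $\mu \le \lambda$, with $\mu$ regular and uncountable. Then $C(\lambda,\mu)$ holds in each of
the following cases:
\begin{enumerate}[(1)]
\item no cardinal in the interval $(\mu,\lambda]$ has cofinality $\mu$;

\item $\lambda$ is regular and $0^\sharp$ does not exist.
\end{enumerate}
\end{lemma}

\begin{proof}
As $C(\mu,\mu)$ is trivial, let $\lambda > \mu$.

In case (1) we argue by induction on $\lambda$. Since $\mu$ is regular and $\cf(\lambda) \ne \mu$,
for every $a \in [\lambda]^\mu$ there is $\delta < \lambda$ with $|a \cap \delta| = \mu$. For
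$\mu \le \delta < \lambda$ take a family $\mathcal{T}_\delta \subs [\delta]^\mu$ given by $C(|\delta|,\mu)$.
The union of these families witnesses $C(\lambda,\mu)$.

In case (2) every $a \in [\lambda]^\mu$ is bounded in $\lambda$. By Jensen's covering theorem
\cite[18.30]{Je}, $a$ is included in a constructible set of size $\mu$, which we may take to be a
bounded subset of $\lambda$. All such sets belong to $L_\lambda$, so there are at most $\lambda$ of them.
\end{proof}

\begin{theorem}\label{tm:pichi}
Let $\lambda$ be either $2^\kappa$ or $(2^\kappa)^+$, and let $\mu$ be the least cardinal with
$2^\mu > \lambda$. Then $\mu$ is regular and $\kappa < \mu \le \lambda$.
If $C(\lambda,\mu)$ holds and the compactum $X$ is the union of at most $\lambda$ subspaces of tightness
at most $\kappa$, then every non-empty closed $F \subs X$ has a point $x$ with $\pi\chi(x,F) < \mu$.
\end{theorem}

\begin{proof}
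Clearly $\kappa < \mu \le \lambda$. For $\kappa \le \nu < \mu$ the power $2^\nu$ takes at most two values,
so $2^{<\mu} = 2^\nu$ for some $\nu < \mu$. If $\mu$ were singular, we would get
$2^\mu = (2^{<\mu})^{\cf(\mu)} = 2^{\nu\cdot\cf(\mu)} \le \lambda$. So $\mu$ is regular.

The tree ${}^{<\mu}2$ has at most $\lambda$ nodes. By $C(\lambda,\mu)$ there is a family of at most
$\lambda$ subsets $T$ of this tree, each of size at most $\mu$, such that every $b : \mu \to 2$ is in one
of the sets $B(T)$. Since $2^\mu > \lambda$, one of them satisfies $|B(T)| > \lambda$. Thus lemma
\ref{lm:tree} provides a closed $Z \subs \mathbb{C}_\mu \subs [0,1]^\mu$ with more than $\lambda$ weak
$P_{\kappa^+}$-points.

Suppose now that $F \subs X$ is closed, non-empty, and $\pi\chi(x,F) \ge \mu$ for all $x \in F$.
By \v Sapirovskii's theorem \cite[3.18]{Ju}, this implies that there is a continuous surjection
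$f : X \to [0,1]^\mu$. The restriction of $f$ to $f^{-1}[Z]$ then contradicts lemma \ref{lm:count}.
\end{proof}

The observation \eqref{eq:trap} is a form of the one behind lemmas 2.3 and 5.1 of \cite{JvM}. The use of a maximal
family $\mathcal{J}$ is borrowed from Gruenhage's work \cite{Gr} on covers by discrete subspaces,
and it was combined with branching families, again for discrete subspaces, by Juh\'asz and Szentmikl\'ossy
\cite{JSz}. The passage to a subtree of size $\mu$ is a classical device, compare \cite{Ba}.

\section{A bound for power homogeneous compacta}

A homogeneous compactum that has one non-empty closed $G_\kappa$-set of small weight is covered by such sets,
and this is how the weight is estimated in \cite{JvM} and \cite{BC}. As explained in
\cite[Section 2]{C3}, the known substitute for this step in power homogeneous spaces does not apply
to weak tightness. (The inequality below is stated without a full proof in a preprint version of \cite{BC},
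but it is recorded as open in \cite{C2} and \cite{C3}.) We avoid the step by estimating the
pseudocharacter of closed sets of small density directly.

\begin{theorem}\label{tm:ph}
Every power homogeneous compactum $X$ satisfies $$|X| \le 2^{wt(X)\cdot\pi\chi(X)}.$$
\end{theorem}

We need three lemmas. They are essentially known, and we include their short proofs.
Note that a cover witnessing $wt(X) = \kappa$ also satisfies the requirements for any larger
cardinal. Following \cite{JvM}, given a cover $\mathcal{Y}$ of $X$, we call $S \subs X$
{\em saturated} if $S \subs \overline{S \cap Y}$ for all $Y \in \mathcal{Y}$.
Unions of saturated sets are saturated, and so are their relatively open subsets.

\begin{lemma}\label{lm:sat}
Let $X$ be a compactum with a cover $\mathcal{Y}$ of size at most $2^\kappa$ that satisfies \eqref{eq:wt}.
Denote by $\mathfrak{S}$ the family of all saturated sets of size at most $2^\kappa$.
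\begin{enumerate}[(1)]
\item Every subset of $X$ of size at most $2^\kappa$ is included in a member of $\mathfrak{S}$.

\item If $S \in \mathfrak{S}$ then $\overline{S} = \bigcup \{\overline{C} : C \in [S]^{\le\kappa}\}$ and
$w(\overline{S}) \le 2^\kappa$.

\item $X$ has a non-empty closed $G_\kappa$-subset of weight at most $2^\kappa$.

\item If $\psi(\overline{S},X) \le 2^\kappa$ for all $S \in \mathfrak{S}$, then $w(X) \le 2^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each point $x$ of the given set and each $Y \in \mathcal{Y}$, add a set $A \in [Y]^{\le 2^\kappa}$ with
$x \in \overline{A}$. Repeat this $\omega$ times.

(2) If $x \in \overline{S}$ and $x \in Y \in \mathcal{Y}$, then $x \in \overline{S \cap Y}$, and
$t(Y) \le \kappa$ gives the first assertion. Applying it to $S \cap V$ for open sets $V$, we see by regularity that
$\{\overline{C} : C \in [S]^{\le\kappa}\}$ is a network for $\overline{S}$.
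In compacta, weight equals network weight.

(3) Suppose not. By (2), no non-empty closed $G_\kappa$-set is then included in the closure of a member
of $\mathfrak{S}$. So we can recursively choose an increasing sequence of sets $S_\alpha \in \mathfrak{S}$ and
a decreasing sequence of non-empty closed $G_\kappa$-sets $G_\alpha$, for $\alpha < \kappa^+$, such that
$G_\alpha$ misses $\overline{S_\alpha}$ but meets $S_{\alpha+1}$. For $S = \bigcup_{\alpha<\kappa^+} S_\alpha$,
part (2) yields
\begin{equation}\label{eq:chain}
\overline{S} = \bigcup \{\overline{S_\alpha} : \alpha < \kappa^+\}.
\end{equation}
Thus $\overline{S}$ meets each $G_\alpha$ but misses their intersection, contrary to compactness.

(4) Choose an increasing sequence of sets $S_\alpha \in \mathfrak{S}$, for $\alpha < \kappa^+$, and families
$\mathcal{U}_\alpha$ of at most $2^\kappa$ open sets with $\bigcap \mathcal{U}_\alpha = \overline{S_\alpha}$,
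so that $S_{\alpha+1} \setm W \ne \empt$ whenever $W \ne X$ is a finite union of members of
$\bigcup_{\beta\le\alpha} \mathcal{U}_\beta$. Their union $S \in \mathfrak{S}$ again satisfies \eqref{eq:chain}.
If $x \in X \setm \overline{S}$, pick $U_\alpha \in \mathcal{U}_\alpha$ with $x \notin U_\alpha$ for each $\alpha$.
Finitely many of these sets cover $\overline{S}$, and their union $W$ contradicts the construction.
So $X = \overline{S}$, and (2) applies.
\end{proof}

\begin{lemma}\label{lm:union}
If a compact set $K \subs X$ is the union of at most $\lambda$ sets $K_i$ with $\psi(K_i,X) \le \lambda$,
then $\psi(K,X) \le \lambda$.
\end{lemma}

\begin{proof}
Write $K_i = \bigcap \mathcal{U}_i$, where $\mathcal{U}_i$ consists of at most $\lambda$ open sets.
Given $x \notin K$, choose $U_i \in \mathcal{U}_i$ with $x \notin U_i$ for each $i$. Finitely many of the $U_i$ cover $K$.
So $K$ is an intersection of finite unions of members of $\bigcup_i \mathcal{U}_i$.
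\end{proof}

\begin{lemma}\label{lm:dep}
Let $X$ be a Hausdorff space with $\pi\chi(X) \le \kappa$, and let $g : X^I \to X$ be continuous and open.
For every $u \in X^I$ there is $A \in [I]^{\le\kappa}$ such that $v \rest A = u \rest A$ implies $g(v) = g(u)$.
\end{lemma}

\begin{proof}
Take an elementary submodel $M$ of a large enough $H(\theta)$ such that $|M| = \kappa$, $\kappa + 1 \subs M$,
and the space $X$ and $I,g,u$ belong to $M$. Every point of $X \cap M$ then has a local $\pi$-base included in $M$.
We claim that $A = I \cap M$ works.

Assume that $v \rest A = u \rest A$, but $g(u)$ and $g(v)$ have disjoint open neighbourhoods $O$ and $O'$.
Choose basic open boxes $W = \prod W_i \ni u$ and $W' = \prod W'_i \ni v$, supported by the same finite
set $F$, such that $g[W] \subs O$, $g[W'] \subs O'$, and $W_i = W'_i$ for $i \in F \cap A$.
For $i \in F \cap A$ we have $u(i) \in M$, so there is a non-empty open $U_i \subs W_i$ in $M$.
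Let $U \in M$ be the box with these sides that is supported by $F \cap A$. Pick $q \in U \cap M$ that agrees with $u$ off
$F \cap A$. Then $q \in W$, so $O \cap g[U]$ is a neighbourhood of the point $g(q) \in M$.
It therefore includes a non-empty open set $V \in M$.

By elementarity, $U \cap g^{-1}[V]$ includes a non-empty basic open box $U' \in M$, and the support of $U'$ is
a subset of $A$. Let $w$ agree with some point of $U'$ on $A$ and with $v$ off $A$.
Then $w \in U' \cap W'$, so $g(w) \in O \cap O'$, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:ph}]
Put $\kappa = wt(X)\cdot\pi\chi(X)$ and fix a cover as in lemma \ref{lm:sat}. Let $G$ be a closed
$G_\kappa$-set of weight at most $2^\kappa$ that contains a point $a$. Let $X^I$ be homogeneous, fix $j \in I$,
and denote by $\Delta : X \to X^I$ the diagonal embedding.

\smallskip

{\bf Claim.} If $C \in [X]^{\le\kappa}$ and $K = \overline{C}$, then $\psi(K,X) \le 2^\kappa$.

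\smallskip

Take $z \in K$ and an autohomeomorphism $h$ of $X^I$ with $h(\Delta(z)) = \Delta(a)$.
Put $\varphi = h \circ \Delta$ and $g(v) = h^{-1}(v)(j)$. Then $g : X^I \to X$ is continuous and open, and
$g \circ \varphi$ is the identity of $X$. Choose a non-empty $A \in [I]^{\le\kappa}$ that works in lemma \ref{lm:dep}
for all points of $\varphi[C]$. For $y \in X$ and $v \in X^I$ let $y * v$ be the point that agrees
with $\varphi(y)$ on $A$ and with $v$ off $A$. For fixed $v$, the continuous map $y \mapsto g(y * v)$ is
the identity on $C$, hence also on $K$.

Define $f : X \to X^A$ by $f(x) = \varphi(x) \rest A$. If $y \in K$ and $f(x) = f(y)$, then
$\varphi(x) = y * \varphi(x)$, and applying $g$ we get $x = y$. This means that $K = f^{-1}[f[K]]$.
Now $H_z = f^{-1}[G^A]$ is a closed $G_\kappa$-set containing $z$, and
$$K \cap H_z = f^{-1}\big[f[K] \cap G^A\big].$$
Since $G^A$ is a $G_\kappa$-set in $X^A$ of weight at most $2^\kappa$, its closed subsets have pseudocharacter
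at most $2^\kappa$ in $X^A$. Consequently $\psi(K \cap H_z,X) \le 2^\kappa$.

We have $w(K) \le 2^\kappa$, and by compactness each closed $G_\kappa$-subset of $K$ is the intersection of $\kappa$
finite unions of basic open sets. So there are at most $2^\kappa$ distinct sets $K \cap H_z$ with $z \in K$.
They cover $K$, and the claim follows from lemma \ref{lm:union}.

\smallskip

By lemma \ref{lm:sat}(2), the closure of any $S \in \mathfrak{S}$ is the union of at most $2^\kappa$ sets
as in the claim. A second use of lemma \ref{lm:union} gives $\psi(\overline{S},X) \le 2^\kappa$,
and so $w(X) \le 2^\kappa$ by lemma \ref{lm:sat}(4). Finally, van Mill \cite{vM} proved that
$|X| \le w(X)^{\pi\chi(X)}$ for all power homogeneous compacta. Hence $|X| \le 2^\kappa$.
\end{proof}

Lemmas \ref{lm:sat} and \ref{lm:union} follow the arguments of \cite[Section 3]{JvM} and their
extensions in \cite{C1} and \cite{BC}; in particular, part (3) of lemma \ref{lm:sat} comes from \cite{BC}.
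Lemma \ref{lm:dep} is a version of a result of Arhangel'skii, van Mill and Ridderbos \cite{AvMR}.

\section{Removing the $\pi$-character}

The $\pi$-character of a homogeneous compactum may exceed its weak tightness. As noted in \cite{BC}, this
happens to $\mathbb{C}_{\omega_1}$ if $2^{\omega_1} = \mathfrak{c}$. For \eqref{eq:BC}, however, we only need
$2^{\pi\chi(X)} \le 2^{wt(X)}$, and theorem \ref{tm:pichi} is designed to give this.

\begin{theorem}\label{tm:below}
If $2^\kappa < \aleph_{\kappa^+}$, then every power homogeneous compactum $X$ with $wt(X) \le \kappa$
has cardinality at most $2^\kappa$.
\end{theorem}

\begin{proof}
Put $\lambda = 2^\kappa$ and let $\mu$ be as in theorem \ref{tm:pichi}. By assumption, all limit cardinals
in $(\kappa,\lambda]$ have cofinality at most $\kappa$. Hence the regular cardinal $\mu$ is a successor,
say $\mu = \nu^+$, where $\nu \ge \kappa$ and $2^\nu = 2^\kappa$. For the same reason no cardinal in
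$(\mu,\lambda]$ has cofinality $\mu$, so $C(\lambda,\mu)$ holds by lemma \ref{lm:cov}(1).

By theorem \ref{tm:pichi}, every non-empty closed $F \subs X$ has a point $x$ with $\pi\chi(x,F) \le \nu$.
By \cite[Lemma 4.2]{C1}, a power homogeneous compactum with this property satisfies $\pi\chi(X) \le \nu$.
(For homogeneous $X$ this is immediate.) Now theorem \ref{tm:ph} gives $|X| \le 2^\nu = 2^\kappa$.
\end{proof}

In the absence of large cardinals we obtain almost the same bound, however large $2^\kappa$ is.

\begin{theorem}\label{tm:sharp}
Assume that $0^\sharp$ does not exist, and let $X$ be a homogeneous compactum with $wt(X) \le \kappa$.
Then $|X| \le (2^\kappa)^+$. If $2^\kappa$ is regular, then $|X| \le 2^\kappa$.
\end{theorem}

\begin{proof}
Let $\lambda$ be the least regular cardinal with $\lambda \ge 2^\kappa$, and let $\mu$ be as in theorem
\ref{tm:pichi}. That theorem applies by lemma \ref{lm:cov}(2), so homogeneity gives
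$\kappa\cdot\pi\chi(X) < \mu$. Thus $|X| \le 2^{\kappa\cdot\pi\chi(X)} \le \lambda$.
\end{proof}

\section{Adding Cohen reals}

We now show that the assumption on cardinal arithmetic in theorem \ref{tm:below} cannot be relaxed.
The plan is to add Cohen reals to $L$ and to sort the points of a Cantor cube by the isomorphism types of their
names. An uncountable left separated set of points of one type will produce a descending chain of
elementary submodels, and our first lemma excludes such chains.

Recall that if $V = L$ and $\theta$ is an uncountable regular cardinal, then $L_\theta = H(\theta)$, and the canonical
enumeration of $L_\theta$ in type $\theta$ is definable over $L_\theta$. In particular, $L_\theta$ has definable
Skolem functions, and its elementary submodels are determined by the ordinals they contain.

\begin{lemma}\label{lm:art}
Assume $V = L$. Let $\mu < \lambda$, with no inaccessible cardinal in $(\mu,\lambda]$, and put
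$\theta = \lambda^+$. Then there is no infinite strictly decreasing sequence of elementary submodels of $L_\theta$ that
all include $\mu + 1$.
\end{lemma}

\begin{proof}
Suppose that $\langle N_n : n < \omega \rangle$ is such a sequence. By condensation there are
isomorphisms $\pi_n : L_{\beta_n} \to N_n$, where $\beta_n$ is the order type of $N_n \cap \theta$.
These ordinals are non-increasing, so $\beta_n = \beta_{n+1} = \beta$ for some $n$. Then
$j = \pi_n^{-1} \circ \pi_{n+1}$ is an elementary embedding of $L_\beta$ into itself. As
$N_n \cap \theta \ne N_{n+1} \cap \theta$, there is a least ordinal $\alpha$ moved by $j$.
It is a limit ordinal greater than $\mu$.

If $f \in L_\beta$ mapped some $\gamma < \alpha$ cofinally into $\alpha$, then $j(f) = f$, and so
$j(\alpha) = \alpha$. Thus $\alpha$ is a regular cardinal in $L_\beta$. If it were the successor of a cardinal $\gamma$
there, then it would be definable from $\gamma$, and again $j(\alpha) = \alpha$. So $\pi_n(\alpha)$ is a regular
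limit cardinal in $L_\theta = H(\theta)$, hence in $L$. But it lies in $(\mu,\lambda]$, a contradiction.
\end{proof}

\begin{theorem}\label{tm:HS}
Assume $V = L$, and let $\mu < \lambda$, with no inaccessible cardinal in $(\mu,\lambda]$.
After adding $\lambda$ Cohen reals, $\mathbb{C}_\mu$ is the union of $\mu^+$ hereditarily separable subspaces.
\end{theorem}

\begin{proof}
Put $\theta = \lambda^+$ and $P = \Fn(\lambda,2)$, and let $G \subs P$ be generic over $L$.
Note that $P$ is definable in $L_\theta$ without parameters, since $\lambda$ is the largest cardinal there.

By a {\em code} we mean a ground model function $t$ that assigns to each $i < \mu$ a countable subset of $P$.
All codes belong to $L_\theta$. Define $t^G \in \mathbb{C}_\mu$ by letting $t^G(i) = 1$ iff $G \cap t(i) \ne \empt$.
Since $P$ is ccc, every point of $\mathbb{C}_\mu$ in $L[G]$ is of this form.
For $p \in P$ and $s \in \Fn(\mu,2)$, let $\Phi(p,s,t)$ say that for every $i \in \dom(s)$,
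\begin{itemize}
\item if $s(i) = 1$ then $p$ extends a member of $t(i)$, and

\item if $s(i) = 0$ then $p$ is incompatible with all members of $t(i)$.
\end{itemize}
By genericity,
\begin{equation}\label{eq:Phi}
s \subs t^G \quad\mbox{iff}\quad \Phi(p,s,t) \mbox{ holds for some } p \in G.
\end{equation}
If $t \in N \prec L_\theta$ and $\mu \subs N$, then the members of each $t(i)$ have their domains included in $N$.
In this case, therefore,
\begin{equation}\label{eq:res}
\Phi(p,s,t) \quad\mbox{implies}\quad \Phi(p \rest N,s,t).
\end{equation}
Here $p \rest N \in N$, because it is a finite subset of $N$.

For $\mu < \beta < \mu^+$ and $\tau \in L_\beta$, let $\mathcal{E}(\beta,\tau)$ be the set, defined in $L$, of all
elementary embeddings $e : L_\beta \to L_\theta$ such that $e$ is the identity on $\mu + 1$ and $e(\tau)$
is a code. In $L[G]$ put
$$Y(\beta,\tau) = \{e(\tau)^G : e \in \mathcal{E}(\beta,\tau)\}.$$
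There are $\mu^+$ pairs $\langle \beta,\tau \rangle$. Every code belongs to some $N \prec L_\theta$ of size $\mu$ with
$\mu + 1 \subs N$. Considering the inverse of the transitive collapse of $N$, we see that the sets $Y(\beta,\tau)$
cover $\mathbb{C}_\mu$. It remains to show that each of them is hereditarily separable.

Assume that $Y(\beta,\tau)$ is not, so it contains a left separated sequence of type $\omega_1$.
Then there are names $\dot e_\xi$ and $\dot s_\xi$, for $\xi < \omega_1$, and a condition $p$ forcing that
$\dot e_\xi \in \mathcal{E}(\beta,\tau)$, $\dot s_\xi \in \Fn(\mu,2)$, and
\begin{equation}\label{eq:left}
\dot s_\xi \subs \dot e_\xi(\tau)^{\dot G}, \quad\mbox{while}\quad
\dot s_\eta \not\subs \dot e_\xi(\tau)^{\dot G} \quad\mbox{for } \xi < \eta < \omega_1.
\end{equation}
From now on we work in $L$. Using \eqref{eq:Phi}, choose conditions $p_\xi \supset p$ that decide
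$\dot e_\xi$ and $\dot s_\xi$ to be $e_\xi$ and $s_\xi$, and satisfy $\Phi(p_\xi,s_\xi,e_\xi(\tau))$.
Define $q_\xi \in \Fn(\beta,2)$ by
$$e_\xi(q_\xi) = p_\xi \rest \ran(e_\xi).$$
Note that $e_\xi(q) = \{\langle e_\xi(\alpha), q(\alpha) \rangle : \alpha \in \dom(q)\}$ for every
$q \in \Fn(\beta,2)$. In particular, all our embeddings fix every $s_\eta$.
By \eqref{eq:res} and the elementarity of $e_\eta$, the statement $\Phi(q_\eta,s_\eta,\tau)$ holds in $L_\beta$.
Hence for all $\xi$ and $\eta$ we have
\begin{equation}\label{eq:move}
e_\xi(q_\eta) \in P \quad\mbox{and}\quad \Phi\big(e_\xi(q_\eta),s_\eta,e_\xi(\tau)\big).
\end{equation}

By the $\Delta$-system lemma there is an increasing $\omega$-sequence of indices along which the $p_\xi$ are pairwise
compatible and of equal size, and so are the $q_\xi$. We rename these indices $0,1,2,\dots$

\smallskip

{\bf Claim.} If $m < n < \omega$, then there are $\alpha \in \dom(q_n)$ and $\gamma \in \dom(p_n)$ such that
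$e_m(\alpha) = \gamma \ne e_n(\alpha)$.

\smallskip

Put $r = e_m(q_n)$. The domain of $r$ is included in $\ran(e_m)$, and the restriction of $p_m$ to $\ran(e_m)$ is $e_m(q_m)$.
Since $q_m$ and $q_n$ are compatible, so are $r$ and $p_m$. If $r$ were compatible with $p_n$ as well, then
$p_m \cup p_n \cup r$ would be a condition. By \eqref{eq:move} and \eqref{eq:Phi} it would force
$\dot s_n \subs \dot e_m(\tau)^{\dot G}$, contrary to \eqref{eq:left}. So there is $\alpha \in \dom(q_n)$ such that
$\gamma = e_m(\alpha)$ is in $\dom(p_n)$ and $p_n(\gamma) \ne q_n(\alpha)$. But $p_n(e_n(\alpha)) = q_n(\alpha)$,
so $\gamma \ne e_n(\alpha)$. This proves the claim.

\smallskip

For each pair $m < n$ choose such $\alpha$ and $\gamma$, and colour the pair with their positions in the increasing
enumerations of $\dom(q_n)$ and $\dom(p_n)$, respectively. Only finitely many colours occur, so by Ramsey's theorem we may assume
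that all pairs have the same colour. Then $\alpha$ and $\gamma$ depend on $n$ only. Thus for each $n \ge 1$
there is $\alpha_n < \beta$ with
$$e_0(\alpha_n) = \dots = e_{n-1}(\alpha_n) \ne e_n(\alpha_n).$$
It follows that the sets
$$N_n = \{e_0(a) : a \in L_\beta \mbox{ and } e_0(a) = e_1(a) = \dots = e_n(a)\}$$
form a strictly decreasing sequence. Each of them includes $\mu + 1$. As the $e_k$ are elementary, each $N_n$ is also closed
under the definable Skolem functions of $L_\theta$, so $N_n \prec L_\theta$. This contradicts lemma \ref{lm:art}.
\end{proof}

For uncountable $\mu$ the number $\mu^+$ is best possible. Indeed, $\mathbb{C}_\mu$ is homeomorphic to
$(\mathbb{C}_\mu)^\mu$, and no hereditarily separable subspace of this power projects onto a factor. So a diagonal
argument shows that $\mu$ such subspaces never cover it.

\begin{theorem}\label{tm:ex}
Assume $V = L$. Let $\lambda$ be a singular cardinal of uncountable cofinality $\mu$, with no inaccessible
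cardinal in $(\mu,\lambda]$. After adding $\lambda$ Cohen reals we have $2^\kappa = \lambda$ for all infinite
$\kappa < \mu$, while
$$wt(\mathbb{C}_\mu) = \omega \quad\mbox{and}\quad |\mathbb{C}_\mu| = \lambda^+ = \mathfrak{c}^+.$$
\end{theorem}

\begin{proof}
In the extension, $2^\kappa$ equals the ground model value of $\lambda^\kappa$ for every infinite $\kappa$.
By GCH in $L$, this value is $\lambda$ for $\kappa < \mu$ and $\lambda^+$ for $\kappa = \mu$.

Since $\mu \le \mathfrak{c}$, the cube $\mathbb{C}_\mu$ has a countable dense subset $D$.
Add $D$ to each member of the cover given by theorem \ref{tm:HS}. We obtain a cover by at most $\mu^+ \le \mathfrak{c}$
sets that are still hereditarily separable, hence countably tight. As they all include $D$, this cover satisfies
\eqref{eq:wt} with $\kappa = \omega$.
\end{proof}

\begin{corollary}\label{co:ind}
The statement that every homogeneous compactum $X$ satisfies $|X| \le 2^{wt(X)}$ is independent of ZFC.
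So is its restriction to $wt(X) = \omega$, which holds if $\mathfrak{c} < \aleph_{\omega_1}$ and may fail if
$\mathfrak{c} = \aleph_{\omega_1}$.
\end{corollary}

\begin{proof}
Under GCH we have $2^\kappa = \kappa^+ < \aleph_{\kappa^+}$ for all $\kappa$. So both positive assertions follow from
theorem \ref{tm:below}. For the negative ones, apply theorem \ref{tm:ex} with $\lambda = \aleph_{\omega_1}$
and $\mu = \omega_1$.
\end{proof}

More generally, theorem \ref{tm:ex} applies to $\lambda = \aleph_{\kappa^+}$ and $\mu = \kappa^+$ for any $\kappa$,
because all limit cardinals in $(\kappa^+,\aleph_{\kappa^+}]$ are singular. So the strict inequality in
theorem \ref{tm:below} is needed for every $\kappa$, and the bound $(2^\kappa)^+$ of theorem \ref{tm:sharp} can be attained.
We can also say exactly which Cohen extensions of $L$, below the first inaccessible, satisfy \eqref{eq:BC}.

\begin{corollary}\label{co:cohen}
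Assume $V = L$, $\cf(\lambda) > \omega$, and that there is no inaccessible cardinal $\le \lambda$.
After adding $\lambda$ Cohen reals, \eqref{eq:BC} holds for all homogeneous compacta if and only if
$\lambda$ is regular.
\end{corollary}

\begin{proof}
If $\lambda$ is singular then theorem \ref{tm:ex} applies. If $\lambda$ is regular, then in the extension
$2^\kappa = \max\{\lambda,\kappa^+\}$ is regular for every $\kappa$, and $0^\sharp$ does not exist. So theorem
\ref{tm:sharp} applies.
\end{proof}

Lemma \ref{lm:art} is a form of the known failure of the free subset property for small cardinals in $L$,
see \cite{DP}, and comparing isomorphic names is a standard technique for Cohen extensions.
It has also long been known that hereditarily separable regular spaces may consistently have more than
$\mathfrak{c}$ points, see e.g. \cite{JSh}. What theorem \ref{tm:HS} adds is that few of them can
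fill an entire cube.

In all our counterexamples $\mathfrak{c}$ is singular. By theorem \ref{tm:sharp}, an affirmative answer to the
following problem would require large cardinals.

\begin{problem}
Is it consistent that $\mathfrak{c}$ is regular and some homogeneous compactum of countable weak tightness
has more than $\mathfrak{c}$ points?
\end{problem}

\end{document}
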